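\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\CO{\mathcal O}
\newcommand\CB{\mathcal B}
\newcommand\CR{\mathcal R}
\newcommand\SL{\operatorname{SL}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rad{\operatorname{rad}}
\newcommand\eps{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal error term in the Prime Geodesic Theorem for $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove the Prime Geodesic Theorem for $\SL_n(\Z)$, $n\ge3$, with the best possible exponent in the error term, starting from a zero-free half-plane for Dedekind zeta functions. The half-planes obtained in preprints of 2026 cover the split Cartan subgroup for all $n\ge 3$ and all Cartan subgroups for $n\ge16$. For $n=2$ the same estimate is the open conjecture $O(x^{1/2+\eps})$.

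\tableofcontents

\section*{Introduction}

We determine the exponent of the error term in the Prime Geodesic Theorem for $\SL_n(\Z)$, $n\ge 3$, with geodesics ordered by the height of their characteristic polynomial. To our knowledge, the exponent had not been determined before for any lattice in a real Lie group.

For $\SL_2(\Z)$ the theorem is an asymptotic formula for class numbers \cite{Sa}. Its error term is conjectured to be $O(x^{1/2+\eps})$. After work of Iwaniec \cite{Iw} and others, Soundararajan and Young \cite{SY} reached the exponent $25/36$, recently improved in \cite{AR}. The Riemann hypothesis for Dirichlet $L$-functions is only known to give $2/3$ \cite{SY}. In higher rank, Deitmar \cite{De} found the main term for cocompact groups. The group $\SL_3(\Z)$ was studied by Deitmar and Hoffmann \cite{DH} and, for the split Cartan subgroup, by Deitmar, Gon and Spilioti \cite{DGS}. Dang and Li \cite{DL} obtained a power saving, with an unspecified exponent, for cocompact lattices and for $\SL_n(\Z)$.

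Let $\ga\in\Gamma=\SL_n(\Z)$ have irreducible characteristic polynomial. Its centralizer $\Gamma_\ga$ is a group of units in a number field, with regulator $R(\Gamma_\ga)$ and $w(\Gamma_\ga)$ roots of unity. The number $\la_\ga=R(\Gamma_\ga)/w(\Gamma_\ga)$ is the normalized volume of the flat torus which carries the closed geodesic of $\ga$. Put
$$
\Psi_{n,r}(X)=\sum_{[\ga]}\la_\ga,
$$
summed over the conjugacy classes of such $\ga$ which have exactly $r$ real eigenvalues and satisfy $|\tr\bigwedge^k\ga|\le X$ for $0<k<n$. For $1/2\le\sigma<1$, we write $Z(n,r,\sigma)$ for the statement that $\zeta_K(s)\neq0$ in $\Re s>\sigma$ for every field $K$ of degree $n$ with $r$ real places.

\medskip
{\bf Theorem.} (Optimal Prime Geodesic Theorem) {\it Let $2\le r\le n$ with $r\equiv n \bmod 2$, and assume $Z(n,r,\sigma)$. Suppose that $\lfloor n/2\rfloor(1-\sigma)\ge1$, or that $n=r=3$ and $\sigma=1/2$. Then
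$$
\Psi_{n,r}(X)=c_{n,r}X^{2n-2}+O(X^{2n-3+\eps})
$$
with an explicit $c_{n,r}>0$, and the error term is not $o(X^{2n-3})$.}
\medskip

For $n=2$ and $x=X^2$ this formula would be the conjecture mentioned above. The hypothesis is supplied by the following results, which build on the recent work on Dirichlet $L$-functions begun in \cite{OA}.
\begin{enumerate}
\item[(Z1)] The Riemann hypothesis holds for $\zeta_K$ if $K$ is totally real (Liu \cite{L2}, Axiom Math \cite{Ax}). So the Theorem applies to the split Cartan subgroup, $r=n$, for \emph{every} $n\ge3$.
\item[(Z2)] For every $K$ one has $\zeta_K(s)\ne0$ in $\Re s>31/32$ (Cureton and Thorner \cite{CT}), and even in $\Re s>7/8$ (Liu \cite{L1}). So the Theorem applies to every $r\ge 2$ once $n\ge64$, respectively $n\geq16$.
\end{enumerate}
These are preprints, and we have not checked their proofs. This is why our statements carry the half-plane as a hypothesis. Everything else we use is classical.

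For $\SL_3(\Z)$ the Theorem reads as follows. Sum over the isomorphism classes of pairs $(\CO,\la)$, where $\CO$ is a totally real cubic order and $\la\ne1$ is a unit of norm one in $\CO$. With $h(\CO)$ the class number of Section 1, we get from (Z1)
$$
\sum_{|\tr\la|,\,|\tr\la^{-1}|\le X}h(\CO)R(\CO)=\frac14X^4+O(X^{3+\eps}).
$$
We also prove that, for all $n\ge3$ and under any fixed half-plane, the Prime Geodesic Theorem holds in cubes of characteristic polynomials of side $X^\eps$ (Theorem \ref{cube}). For $n=2$ this is due to Bykovskii \cite{By}. Orderings by entropy and by length are treated in Theorem \ref{norms}; for those we claim no lower bound on the error.

We do not use the trace formula. As in \cite{By,SY}, we average the class number formula over characteristic polynomials. Poisson summation in these variables also underlies \cite{FLN,Al,DE}. The half-plane lets us replace the residue of a zeta function by a count of ideals of norm at most $Q$, at a cost $Q^{\sigma-1}$. The main new point is that, in any cube of side $H$, this count can be averaged with relative error $1/H$ up to $Q=H^{\lfloor n/2\rfloor}$. For $n=3$ this level is too small, and we use Kloosterman sums to go further.

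\section{Ideals of $\Z[x]$}
\subsection*{Conjugacy classes}
Let $n\ge3$, $m=n-1$ and $X\ge2$. Implied constants may depend on $n,\sigma,\eps$, and $\eps>0$ may change from line to line. For $a\in\R^m$ put $|a|=\max|a_k|$ and
$$
f_a=x^n+a_mx^m+\dots+a_1x+(-1)^n.
$$
Let $\Delta(a)$ be the discriminant, so $\Delta(a)\ll X^{2n-2}$ for $|a|\le X$. If $f_a$ has $r$ real roots, let
$$
\om(a)=2^{1-r}(2\pi)^{-(n-r)/2}|\Delta(a)|^{1/2}.
$$
An \emph{ideal} will be an ideal $I\subset\Z[x]$ of finite index $N(I)$. For $a\in\Z^m$ with $f_a$ irreducible, put $S=\Z[x]/(f_a)$, $K_a=S\otimes\Q$ and
$$
\zeta_a(s)=\sum_{I\ni f_a}N(I)^{-s},\qquad L(a)=\operatorname{res}_{s=1}\zeta_a(s).
$$
This is Yun's zeta function of $S$ \cite{Yu}. Its Euler factors at $p\nmid\Delta(a)$ are those of $\zeta_{K_a}$. If $f_a$ is reducible we put $L(a)=0$. The class number $h(\CO)$ of an order is the number of homothety classes of lattices with multiplier ring $\CO$.

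\begin{lemma}\label{class}
If $f_a$ is irreducible, the conjugacy classes with characteristic polynomial $f_a$ satisfy
$$
\sum_{[\ga]}\la_\ga=2\sum_{S\subset\CO\subset K_a}\frac{h(\CO)R(\CO)}{w(\CO)}=\om(a)L(a).
$$
\end{lemma}

\begin{proof}
The classes correspond to oriented $S$-stable lattices $J\subset K_a$ modulo $K_a^\times$. Let $J$ have multiplier ring $\CO$, and let $i\le2$ be the index of the norm one units in $\CO^\times$. Then $J$ gives $2/i$ classes, each with $\la_\ga=iR(\CO)/w(\CO)$. This is the first equality.

Write $d(J)=|\operatorname{disc}J|^{1/2}$. The ideals of $S$ homothetic to $J$ are the $\alpha J$ with $0\neq\alpha\in(S:J)/\CO^\times$. They have index $|N\alpha|\,d(J)/|\Delta(a)|^{1/2}$. The lattice $(S:J)$ is $f_a'(x)$ times the trace dual of $J$, so $d((S:J))=|\Delta(a)|/d(J)$. By Dirichlet's lattice point count, the class of $J$ contributes $2R(\CO)/(w(\CO)\om(a))$ to the residue.
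\end{proof}

\subsection*{Types}
The ideals of $\Z[x]$ were classified in \cite{Sz} and counted in \cite{Se}. We need them arranged in a tree. Let $J$ be an ideal of $p$-power index, possibly $\Z[x]$. Write $J+(p)=(p,u_J)$ with $u_J\in\F_p[x]$ monic, and let $t(J)=\deg u_J$. An ideal $I\ne J$ is a \emph{child} of $J$ if $(I:p)=J$.

\begin{lemma}\label{tree}
Every child has $t(I)\ge\max(t(J),1)$. For each $t\ge\max(t(J),1)$ there are exactly $p^t$ children with $t(I)=t$, and the following holds for them.
\begin{enumerate}
\item[\rm(a)] They have $[J:I]=p^t$, and $u_I/u_J$ runs equally often through the monic polynomials of degree $t-t(J)$.
\item[\rm(b)] At most $2^np^{t(J)}$ of them contain a given $h\not\equiv0\bmod p$ of degree $\le n$.
\item[\rm(c)] If $t=n$ and $h\in J$ is monic of degree $n$, exactly one of them contains $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $J/pJ\to\F_p[x]$ has image $(u_J)$. Its kernel $T\cong(J:p)/J$ is the $p$-torsion of $\Z[x]/J$, so $|T|=p^{t(J)}$. Hence $J/pJ\cong\F_p[x]\oplus T$ as $\F_p[x]$-modules.

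The condition $(I:p)=J$ says that $pJ\subset I\subset J$ and that $I/pJ$ meets $T$ trivially. Then $I/pJ$ has a unique generator $(v,y)$ with $v$ monic and $y\in T$, and $u_I=vu_J$. This gives the count and (a). If $h\in J$ has class $(v_0,y_0)$, then $h\in I$ if and only if $v\mid v_0$ and $(v_0/v)y=y_0$. This gives (b) and (c).
\end{proof}

\begin{definition}
An ideal of $p$-power index is reached from $\Z[x]$ by a unique chain of children. The sequence $t_1\le\dots\le t_k$ of the values of $t$ along the chain is its \emph{type}. The type $\tau$ of a general ideal is the family of the types of its $p$-components. Put
$$
N(\tau)=\prod_pp^{t_1+\dots+t_k},\qquad g(\tau)=\prod_pp^{t_k},
$$
and let $\rad(\tau)$ be the product of the primes dividing $N(\tau)$. There are exactly $N(\tau)$ ideals of type $\tau$, all of index $N(\tau)$. Let $\nu_\tau(a)$ be the proportion of them which contain $f_a$.
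\end{definition}

Suppose $\tau'$ arises from $\tau$ by deleting final entries. All ideals of type $\tau'$ have the same number of descendants of type $\tau$. Along a chain containing $f_a$, the value of $t$ increases at most $n$ times, and we apply Lemma \ref{tree}(b) at each increase. Thus
\begin{equation}\label{nu}
\nu_\tau(a)\le\nu_{\tau'}(a),\qquad \nu_\tau(a)\ll N(\tau)^\eps/g(\tau).
\end{equation}
The number $\pi(k)$ of partitions satisfies $\sum_{k\ge1}\pi(k)p^{-k\eps}\ll p^{-\eps}$. By Rankin's trick, for fixed $C$ and $D\le X^C$,
\begin{equation}\label{rankin}
\#\{\tau:N(\tau)\le X^C,\ \rad(\tau)\mid D\}\ll X^\eps,\qquad \sum_{N(\tau)\le X^C}\frac1{\rad(\tau)}\ll X^\eps.
\end{equation}
Now let $h\ne0$ have degree $\le n$ and coefficients $O(X)$. At most $\pi(k)p^k$ ideals of index $p^k$ contain $h$. If $h\not\equiv0\bmod p$, the first step of the chain improves this to $2^n\pi(k)p^{k-1}$. So $\sum_{I\ni h}N(I)^{-1-\eps}\ll X^\eps$, and
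\begin{equation}\label{upper}
\#\{I\ni h:N(I)\le Y\}\ll(XY)^\eps Y.
\end{equation}

\subsection*{The mean value}
Let $A_I=\{a\in\Z^m:f_a\in I\}$, and let $\delta(I)$ be its density. Fix a smooth $W\geq0$ supported in $(1/2,1)$ with $\int W=1$. For $1\le Q\le X^n$ and all $a\in\Z^m$ put
$$
L_Q(a)=\frac1Q\sum_{I\ni f_a}W(N(I)/Q).
$$
By \eqref{upper} we have $L_Q(a)\ll X^\eps$ for $|a|\ll X$.

\begin{lemma}\label{mean}
For every type $\tau$, the sum of $\delta(I)$ over the ideals of type $\tau$ is at most $1$. The mean value of $L_Q$ on $\Z^m$ is $1+O(Q^{-1/2+\eps})$.
\end{lemma}

\begin{proof}
Let $I$ have $p$-power index and $t(I)\le m$. Then the polynomials of degree $<m$ map onto $\Z[x]/I$. So $\delta(I)=1/N(I)$ if $u_I(0)\ne0$, and $\delta(I)=0$ otherwise. By Lemma \ref{tree}(a),(c), the sum over a type with entries $\le n$ is therefore $(1-1/p)^j$, where $j$ is the number of distinct entries less than $n$. For other types it is zero. Hence
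$$
\sum_I\delta(I)N(I)^{-s}=\zeta(ns)\prod_{j=1}^{m}\frac{\zeta(js)}{\zeta(js+1)}.
$$
In $\Re s>1/2$ the only pole is at $s=1$, with residue $1$. Mellin inversion gives the claim.
\end{proof}

\section{Short cubes}
\begin{definition}
A point $a\in\Z^m$ is \emph{$\sigma$-good} if $f_a$ is reducible or $\zeta_{K_a}(s)\ne0$ for $\Re s>\sigma$. A function $\phi$ is \emph{adapted} to a box with sides $H_1,\dots,H_m\geq1$ if it is supported there and $\partial^\alpha\phi\ll_\alpha\prod H_k^{-\alpha_k}$ for all $\alpha$.
\end{definition}

In the next two subsections, $\CB$ is a cube of side $H$ in the region $|a|\ll X$. We fix $\eps>0$, assume $H\ge X^{2\eps}$, and put
$$
H_0=HX^{-\eps},\qquad d=\lfloor n/2\rfloor-1,\qquad Q=H_0^{d+1}.
$$
Note that $2d\le m-1$.

\subsection*{Ideal lattices}
If $A_I\ne\emptyset$, then $x$ is a unit modulo $I$. So $A_I$ is a coset of the lattice $\Lambda_I=\{h\in I:\deg h<m\}\subset\Z^m$. Call $h\in\Lambda_I$ \emph{short} if its coefficients are at most $H_0$ in absolute value. Call $I$ \emph{degenerate} if $A_I\neq\emptyset$ and the short elements do not span $\R^m$.

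Suppose $A_I\neq\emptyset$ and $I$ is not degenerate. Then every non-zero vector of the dual lattice has length $\gg1/H_0$. By Poisson summation, for $\phi$ adapted to $\CB$ and any $A>0$,
\begin{equation}\label{poisson}
\sum_{a\in A_I}\phi(a)=\delta(I)\int\phi+O(X^{-A}),\qquad \#(A_I\cap\CB)\ll\delta(I)H^m.
\end{equation}

\begin{proposition}\label{degen}
For $1\le Y\le Q$ we have
$$
\sum_{\substack{I\ \mathrm{degenerate}\\ N(I)\le Y}}\big(\#(A_I\cap\CB)+\delta(I)H^m\big)\ll X^{O(\eps)}YH^{m-1}.
$$
\end{proposition}

\begin{proof}
Let $s(I)$ be the number of short elements. Any cube of side $H_0$ meets $A_I$ in at most $s(I)$ points, so the summand is $\ll X^{m\eps}s(I)$.

Since $N(I)\le H_0^{d+1}$, the pigeonhole principle gives a short $g\ne0$ of degree $e\le d$. If $e=0$, the $x^ig$ would span, so $e\ge1$. Let $h\ne0$ be short of degree $\le m-e$. If $g$ and $h$ were coprime in $\Q[x]$, then
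$$
g,\ xg,\ \dots,\ x^{m-e-1}g,\quad h,\ xh,\ \dots,\ x^{e-1}h
$$
would be $m$ independent short elements. So $h$ has a factor of some degree $j$ with $1\le j\le e$.

Let $\mathcal H_e$ be the set of all non-zero integer polynomials of degree $\le m-e$ and height $\le H_0$ which have such a factor. It contains $g$. Fixing the top $e-1$ coefficients of a short element and taking differences, we get
$$
s(I)\ll H^{e-1}\,\#(I\cap\mathcal H_e).
$$
Heights of polynomials are multiplicative up to constants. Therefore
$$
H^{e-1}\#\mathcal H_e\ll\sum_{j=1}^eH^{e+\max(j,\,m-e-j)}\log H\ll H^{m-1}\log H,
$$
because $j\ge1$ and $e+j\le2d\le m-1$. By \eqref{upper}, each element of $\mathcal H_e$ lies in $\ll X^\eps Y$ ideals of index $\le Y$. Summing over $e$ gives the claim.
\end{proof}

\subsection*{Truncation}
The order $S$ can be far from maximal, and then $\zeta_a$ is large to the left of $s=1$. We show that this costs nothing on average. For irreducible $f_a$, let $D=D(a)$ be the product of the primes $p$ for which $f_a$ has a root of multiplicity $\geq 3$ in $\overline\F_p$. Note that $D\mid\Delta(a)$.

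\begin{lemma}\label{trunc}
Let $f_a$ be irreducible and $|a|\ll X$. Then $L(a)\ll X^\eps$. If $a$ is $\sigma$-good and $0<\eta\le1-\sigma$, then for some $C=C(n)$,
$$
|L(a)-L_Q(a)|\ll X^\eps\sum_{\substack{\rad(\tau)\mid D\\ N(\tau)\le X^C}}\nu_\tau(a)\min\big(1,(N(\tau)/Q)^\eta\big).
$$
\end{lemma}

\begin{proof}
Let $p\nmid D$. By Hensel's lemma, $S\otimes\Z_p$ is a product of rings $O[x]/(f)$, with $O$ unramified over $\Z_p$ and $f$ monic of degree $\le2$. Let $P$ be the order of the residue field of $O$. In degree two, the ideals of finite index are the $p^j(p^l,x-u)$ with $f(u)\equiv0\bmod p^l$. Such a $u$ lies within $p^{-l/2}$ of a root of $f$, so there are at most $2P^{l/2}$ classes $u\bmod p^l$. Hence $\ll(k+1)^{2n}p^{k/2}$ ideals of index $p^k$ contain $f_a$.

Let $\zeta_a^D$ be $\zeta_a$ without its factors at $p\mid D$. We have shown that $\zeta_a^D=\zeta_{K_a}E$, with $E$ holomorphic and $\ll X^\eps$ in $\Re s\ge1/2+\eps$. So the residue $\varrho$ of $\zeta_a^D$ is $\ll X^\eps$.

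If $a$ is $\sigma$-good, Littlewood's argument \cite[\S14.2]{Ti} gives $\zeta_{K_a}(s)\ll(X(1+|s|))^\eps$ on $\Re s=\sigma+\eps$. So for $0<Y\le X^n$,
\begin{equation}\label{mellin}
\frac1Y\sum_{\substack{I\ni f_a\\ (N(I),D)=1}}W(N(I)/Y)=\varrho+O\big(X^\eps\min(1,Y^{-\eta})\big).
\end{equation}
Now $L(a)=\varrho\sum_\tau\nu_\tau(a)$, summed over $\rad(\tau)\mid D$. Likewise $L_Q(a)$ is the sum of $\nu_\tau(a)$ times the left side of \eqref{mellin} at $Y=Q/N(\tau)$.

It remains to discard large $N(\tau)$. Let $c=[\CO_{K_a}:S]\le|\Delta(a)|^{1/2}$. An ideal $J$ of $S$ lies between $c\mathfrak a$ and $\mathfrak a=J\CO_{K_a}$, and $[S:J]\ge N\mathfrak a/c$. At most $c^{n^2}$ ideals $J$ belong to a given $\mathfrak a$. Hence
$$
\sum_{\rad(\tau)\mid D}\nu_\tau(a)N(\tau)^{1/2}\le c^{n^2+1}\prod_{p\mid D}(1-p^{-1/2})^{-n}\ll X^{O(1)}.
$$
For large $C$, the types with $N(\tau)>X^C$ thus contribute $O(X^{-n})$. This is absorbed by the term of the empty type. Finally $L(a)\ll X^\eps$ by \eqref{rankin}.
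\end{proof}

The next lemma is an instance of Ekedahl's sieve \cite{Ek}.

\begin{lemma}\label{ekedahl}
Summing over the $a\in\CB$ with $f_a$ irreducible, $\sum\min(D(a),H)\ll X^\eps H^m$.
\end{lemma}

\begin{proof}
A triple root of $f_a$ is a common root of $f_a''/2$ and $xf_a'-f_a$. These polynomials do not involve $a_1$. Let $P(a_2,\dots,a_m)$ be their resultant. It is not identically zero, since the complex $f_a$ with a triple root have codimension two. The points with $P=0$ contribute $O(H^{m-1}\cdot H)$.

Fix $a_2,\dots,a_m$ with $P\ne0$. Then $D(a)\mid P$, which leaves $O(X^\eps)$ values of $D$. For $p\mid D$ the triple root is one of the at most $n$ roots of $xf_a'-f_a$ in $\overline\F_p$, and it determines $a_1\bmod p$. So each $D$ occurs for $\ll X^\eps(1+H/D)$ values of $a_1$, and contributes $\ll X^\eps H$.
\end{proof}

\begin{proposition}\label{tail}
Let $\eta=\min(1-\sigma,1/(d+1))$. Summing over the $\sigma$-good $a\in\CB$,
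$$
\sum|L(a)-L_Q(a)|\ll X^{O(\eps)}H^mQ^{-\eta}.
$$
\end{proposition}

\begin{proof}
We have $\eta\le1/2$ and $Q^\eta\le H$. If $f_a$ is reducible, some proper non-empty subset of its roots has product $\pm1$. This confines $a$ to a fixed hypersurface, so such $a$ contribute $O(X^\eps H^{m-1})$.

For irreducible $f_a$, the sum in Lemma \ref{trunc} has $O(X^\eps)$ terms, by \eqref{rankin}. Each term is $Q^{-\eta}\nu_\tau(a)M^\eta$ with $M=\min(N(\tau),Q)$.

Suppose first that $M^\eta\le D\,g(\tau)$. Then $\nu_\tau(a)M^\eta\ll X^\eps\min(D,H)$ by \eqref{nu}, and Lemma \ref{ekedahl} applies.

Otherwise, delete final entries of $\tau$, one at a time, until the index is at most $Q$. Each deletion divides the index by at most $g(\tau)$. So the resulting type $\tau'$ has $M/g(\tau)\le N(\tau')\le Q$, and
$$
\frac{N(\tau')}{\rad(\tau')}\ge\frac M{D\,g(\tau)}>M^{1-\eta}\ge M^\eta.
$$
By \eqref{nu}, all these terms together contribute at most
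$$
X^\eps\sum_{N(\tau')\le Q}\min\Big(1,\frac{Q^{-\eta}N(\tau')}{\rad(\tau')}\Big)\sum_{I\text{ of type }\tau'}\frac{\#(A_I\cap\CB)}{N(I)}.
$$
The degenerate ideals give $X^{O(\eps)}H^{m-1}$, by Proposition \ref{degen} on dyadic ranges. The others give $\ll X^\eps H^mQ^{-\eta}\sum_{\tau'}1/\rad(\tau')$, by \eqref{poisson} and Lemma \ref{mean}. Now use \eqref{rankin}.
\end{proof}

\subsection*{The local theorem}
\begin{theorem}\label{cube}
Let $\kappa=\min(1,\lfloor n/2\rfloor(1-\sigma))$. Let $\CB\subset[-X,X]^m$ be a cube of $H^m$ integer points, all of them $\sigma$-good. Then
$$
\sum_{a\in\CB}L(a)=H^m+O(X^\eps H^{m-\kappa}).
$$
\end{theorem}

\begin{proof}
First let $\phi$ be adapted to a cube of side $H$, and zero at all integer points which are not $\sigma$-good. We claim that
\begin{equation}\label{smooth}
\sum_a\phi(a)(L(a)-1)\ll X^{O(\eps)}H^{m-\kappa}.
\end{equation}
For $H<X^{2\eps}$ this follows from $L(a)\ll X^\eps$. Otherwise $Q^\eta=H_0^\kappa$, so Proposition \ref{tail} lets us replace $L$ by $L_Q$. By \eqref{poisson}, Proposition \ref{degen} and Lemma \ref{mean},
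$$
\sum_a\phi(a)L_Q(a)=\big(1+O(Q^{-1/2+\eps})\big)\int\phi+O(X^{O(\eps)}H^{m-1}).
$$
Since $\int\phi=\sum_a\phi(a)+O(H^{m-1})$, the claim follows.

The indicator of an interval of $H$ integers is the restriction to $\Z$ of a sum of $O(\log 2H)$ functions. Each is adapted to an interval of length $O(H)$ and vanishes at the integers outside the given interval. Taking products, we write the indicator of $\CB$ as a sum of $O(X^\eps)$ functions adapted to boxes. Cut a box with shortest side $h$ smoothly into $O((H/h)^{m-1})$ cubes of side $h$. By \eqref{smooth} it contributes $X^{O(\eps)}H^{m-1}h^{1-\kappa}\ll X^{O(\eps)}H^{m-\kappa}$.
\end{proof}

\section{SL(3)}
In this section $n=3$, so $f_a=x^3+a_2x^2+a_1x-1$. We write $e(t)=e^{2\pi it}$, and a bar denotes a modular inverse.

\subsection*{Cubic ideals}
For $q_1,q_2\ge1$ consider the ideals
$$
I=\Z q_1q_2+\Z q_2(x-u)+\Z[x]\big((x-u)(x-z)+q_1b\big).
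$$
As $u$ runs modulo $q_1$ and $z,b$ run modulo $q_2$, we get $q_1q_2^2$ distinct ideals. They are all the ideals of the type with $v_p(q_1)$ ones and $v_p(q_2)$ twos at $p$. The monic cubics in $I$ are
\begin{equation}\label{hess}
F=(x-u)(x-z)(x-v)+q_1b(x-v)+q_2b'(x-u)+q_1q_2b''
\end{equation}
with $v,b',b''\in\Z$. Let $c_{q_1,q_2}(a)$ be the number of these ideals which contain $f_a$. By Lemma \ref{tree}(c),
\begin{equation}\label{LQ3}
L_Q(a)=\frac1Q\sum_{q_1,q_2,q_3\ge1}W(q_1q_2^2q_3^3/Q)\,c_{q_1,q_2}(a).
\end{equation}

\begin{lemma}\label{tail3}
Let $f_a$ be irreducible, with $a$ being $\frac12$-good and $|a|\ll X$. Put $G(a)=\gcd(a_2^3+27,\,a_2^2-3a_1)$. Then $L(a)-L_Q(a)\ll X^\eps\min(1,(G(a)/Q)^{1/2})$.
\end{lemma}

\begin{proof}
If $F=f_a$ in \eqref{hess}, then $q_1\mid f_a(u)$ and $v=-a_2-u-z$. Also $b(u-v)\equiv f_a(u)/q_1\bmod q_2$. Summing $\gcd(u-v,q_2)$ over $z$, we find $c_{q_1,q_2}(a)\ll q_2^{1+\eps}c_{q_1,1}(a)$.

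Let $p^j\,\|\,G(a)$. For no $u$ is $f_a\equiv(x-u)^3\bmod p^{j+1}$. So every $u\in\Z_p$ has distance $\ge p^{-j}$ from some root of $f_a$. If $p^k\mid f_a(u)$, then $u$ lies within $p^{(j-k)/2}$ of some root. Hence $c_{p^k,1}(a)\le3p^{(j+k)/2}$.

It follows that $\zeta_a/\zeta_{K_a}\ll X^\eps G(a)^{1/2}$ for $\Re s\ge1/2+\eps$. We conclude as in \eqref{mellin}, using also $L,L_Q\ll X^\eps$.
\end{proof}

\subsection*{Fourier coefficients}
For $\theta\in\Q^2$ let $\hat c_{q_1,q_2}(\theta)$ be the mean value of $c_{q_1,q_2}(a)e(\theta\cdot a)$. It vanishes unless $q_1q_2\theta\in\Z^2$.

\begin{lemma}\label{fourier}
Let $\theta=(k_1,k_2)/q$ with $\gcd(k_1,k_2,q)=1$ and $q\mid q_1q_2$. There is a positive measure $\mu$ on $\frac1q\Z/\Z$ such that
$$
\hat c_{q_1,q_2}(y\theta)=\int e(y\Phi)\,d\mu(\Phi)\qquad\text{for }(y,q_1q_2)=1,
$$
with the following properties.
\begin{enumerate}
\item[\rm(a)] Its mass is at most $\min(1,q_1q_2/q^2)$. It is zero unless $k_1k_2$ is prime to both $q/(q,q_1)$ and $q/(q,q_2)$.
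\item[\rm(b)] On its support, $q_2k_1k_2\Phi\equiv q_2(k_1^3-k_2^3)/q\bmod1$.
\item[\rm(c)] If $q_2=1$, $q_1=q$ and $(k_1k_2,q)=1$, its mass is $1/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u,z,v,b,b',b''$ independently and uniformly modulo $q_1q_2$. This picks a random ideal of our type and then a random monic cubic $F$ in it. So $F\equiv f_a\bmod q_1q_2$ with probability $c_{q_1,q_2}(a)/(q_1q_2)^3$.

The condition $F(0)\equiv-1$ forces $(u,q_1)=(v,q_2)=1$. We keep this restriction and detect the condition by a sum over $\theta_0\in\frac1{q_1q_2}\Z/\Z$. Averaging over $b',b,z$ imposes
\begin{equation}\label{cond}
q_2(\theta_1-u\theta_0)\in\Z,\quad q_1(\theta_1-v\theta_0)\in\Z,\quad \theta_2-(u+v)\theta_1+uv\theta_0\in\Z.
\end{equation}
It leaves the phase $\Phi=\theta_0+uv\theta_1-(u+v)\theta_2$. At each prime of $q_1q_2$, one of the three conditions has a unit as coefficient of $\theta_0$. So for given $u,v$ there is at most one $\theta_0$, and $q\theta_0\in\Z$. Let $\mu$ be the distribution of $\Phi$ on the event that $\theta_0$ exists. Multiplying $\theta$ by $y$ multiplies $\theta_0$ and $\Phi$ by $y$, which gives the formula.

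From \eqref{cond} we get $q_2(\theta_2-u\theta_1)\in\Z$, that is, $k_2\equiv uk_1$ modulo $q^*=q/(q,q_2)$. As $q^*\mid q_1$, the number $u$ is a unit modulo $q^*$. Hence so are $k_1$ and $k_2$, and $u$ is determined modulo $q^*$. The same holds for $v$ modulo $q/(q,q_1)$. This proves (a). Next,
$$
q_2\Phi\equiv q_2(\theta_0-u\theta_2)\equiv q_2(\bar uk_1-uk_2)/q\mod1,
$$
which gives (b). In case (c), the conditions reduce to $u\equiv k_2\bar k_1\bmod q$.
\end{proof}

\subsection*{Rectangles}
\begin{theorem}\label{rect}
If $\CB\subset[-X,X]^2$ is a rectangle of $\frac12$-good integer points, then $\sum_{a\in\CB}L(a)=\#\CB+O(X^{1+\eps})$.
\end{theorem}

\begin{proof}
As in Theorem \ref{cube}, it suffices to show that $\sum\phi(a)L(a)=\int\phi+O(X^{1+\eps})$, where $\phi$ is adapted to a box with sides $H_1,H_2\ll X$ and vanishes at the integer points outside $\CB$. We may assume $H_1H_2\ge X^{1+\eps}$. Put
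$$
H=\min(H_1,H_2)\gg X^\eps,\qquad Q=(H_1H_2/X)^2\ll H^2.
$$

\emph{Truncation.} Reducible polynomials contribute $O(X^{1+\eps})$. Let $a_2\ne-3$. There are $O(X^\eps)$ values of $G(a)$, and each occurs for $O(1+H_1/G)$ values of $a_1$. Adding the line $a_2=-3$, we get $\sum\min(G(a),Q^{1/2})\ll X^\eps H_1H_2$ over the box. By Lemma \ref{tail3}, replacing $L$ by $L_Q$ costs $X^\eps H_1H_2Q^{-1/2}=X^{1+\eps}$.

\emph{Poisson summation.} Apply Poisson summation to \eqref{LQ3}. The frequency $\theta=0$ gives $\int\phi+O(X^{1+\eps})$, by Lemma \ref{mean}. Taking $Y=Q/q_3^3$, it remains to prove that for $Y\le Q$,
\begin{equation}\label{goal}
\sum_{q_1,q_2}W(q_1q_2^2/Y)\sum_{\theta\ne0}\hat c_{q_1,q_2}(\theta)\hat\phi(\theta)\ll YX^{1+\eps}.
\end{equation}
Write $\theta=k/q$ as in Lemma \ref{fourier}, and let $l=q_1q_2/q$. Then $q\asymp V:=Y/(lq_2)$. By the decay of $\hat\phi$ we may assume $|k_i|\le X^\eps V/H_i$. If $k_1k_2=0$, then Lemma \ref{fourier}(a) forces $q\mid(q_1,q_2)$. So $q\le Q^{1/3}\ll H^{2/3}$, and these terms are negligible as well.

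Factor $q=q'q''$, where $q'$ is the largest divisor prime to $lq_2$. Fix $l,q_2,q'',k$ and sum over $q'\asymp V/q''$. Only those $q'$ prime to $lq_2k_1k_2$ contribute. Put $A=k_1^3-k_2^3$. By the Chinese remainder theorem and Lemma \ref{fourier},
$$
\hat c_{q_1,q_2}(\theta)=\frac1{q'}\,e\Big(\frac{A\,\overline{k_1k_2q''}}{q'}\Big)\int e(\overline{q'}\Phi)\,d\mu(\Phi).
$$
Here $\mu$ belongs to $(q_1/q',q_2,k/q'')$. It is independent of $q'$ and has mass at most $\min(1,l/q'')$. The reciprocity law $\bar s/t+\bar t/s\equiv1/(st)$ turns this into
$$
\frac1{q'}\,e\Big(\frac A{k_1k_2q}\Big)\int e(\overline{q'}\,\Xi)\,d\mu(\Phi),\qquad \Xi=\Phi-\frac A{k_1k_2q''}.
$$
Let $M$ be the denominator of $\Xi$, and $\beta(k)$ that of $A/(k_1k_2)$. Lemma \ref{fourier}(b) gives $M\mid q_2k_1k_2$. Since $q''\Phi\in\Z$, we also have $M\ge\beta(k)$.

\emph{The sum over $q'$.} Completion and Weil's bound for Kloosterman sums give
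$$
\sum_{q'\in J}e(\overline{q'}\,\Xi)\ll X^\eps(M^{1/2}+|J|/M)
$$
for any interval $J$, with the coprimality conditions handled by M\"obius inversion. We have $A/(k_1k_2q)\ll X^\eps V/H^2\ll X^\eps$. Moreover, $\hat\phi(k/q)$ has size and total variation $\ll X^\eps H_1H_2X/H$ on $q\asymp V$. By partial summation, the sum over $q'$ in \eqref{goal} is
$$
\ll X^\eps H_1H_2\frac XH\Big(\frac lV\,(q_2|k_1k_2|)^{1/2}+\frac1{\beta(k)}\Big).
$$

\emph{The remaining sums.} Summed over $k$, the first term gives
$$
\ll\frac{X^{1+\eps}Y^2}{H(H_1H_2)^{1/2}\,lq_2^{3/2}}\ll\frac{YX^{1+\eps}}{lq_2^{3/2}}.
$$
For the second term write $k=j\cdot(s,t)$ with $j\geq1$ and $s,t$ coprime. Then $\beta(k)=|st|/(j,st)$, so $\sum_k1/\beta(k)\ll X^\eps V/\max(H_1,H_2)$. The second term therefore gives $\ll X^{1+\eps}V=YX^{1+\eps}/(lq_2)$. There are $O(X^\eps)$ choices of $q''$, since its primes divide $lq_2$. Summing over $l,q_2\le Q$ proves \eqref{goal}.
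\end{proof}

\section{Prime Geodesic Theorem}
\subsection*{Regions}
Fix a family of subsets of $\R^m$ which is definable in the o-minimal structure $\R_{\exp}$ \cite{Wi}. An example is the family of semialgebraic sets of bounded complexity. If a member lies in a cube of side $T$, then for $H\le T$ its boundary meets $O((T/H)^{m-1})$ cubes of a grid of mesh $H$ \cite[Chapter 5]{YC}.

\begin{lemma}\label{region}
Assume $Z(n,r,\sigma)$ with $\lfloor n/2\rfloor(1-\sigma)\ge1$. Let $\CR$ be a member of the family which lies in a cube of side $T\ge1$ within $|a|\ll X$. Suppose $f_a$ has $r$ real roots for $a\in\CR$. Then
$$
\sum_{a\in\CR\cap\Z^m}\om(a)L(a)=\int_\CR\om(a)\,da+O\big(X^\eps T^{m-1}\sup_\CR\om\big).
$$
\end{lemma}

\begin{proof}
Write $\om(a)=\int_0^\infty{\bf 1}_{\om(a)>t}\,dt$. The sets $\CR\cap\{\om>t\}$ again form a definable family, so we may replace $\om$ by $1$. Decompose $\CR\cap\Z^m$ into maximal dyadic cubes. There are $O((T/H)^{m-1})$ of side $H$, and each gives an error $O(X^\eps H^{m-1})$ by Theorem \ref{cube}. Finally, $\#(\CR\cap\Z^m)=\operatorname{vol}\CR+O(T^{m-1})$.
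\end{proof}

\subsection*{Ordering by height}
For $b\in\R^m$ let $h_b=b_mx^{n-2}+\dots+b_2x+b_1$. Put
$$
c_{n,r}=2^{1-r}(2\pi)^{-(n-r)/2}\int|b_1b_m|\,|\operatorname{disc}h_b|^{1/2}\,db,
$$
where the integral is over the $b\in[-1,1]^m$ for which $h_b$ has $r-2$ real roots. Then $c_{n,r}>0$ and $c_{3,3}=1/4$.

\begin{proof}[Proof of the Theorem]
By Lemma \ref{class}, $\Psi_{n,r}(X)$ is the sum of $\om(a)L(a)$ over the $a$ with $|a|\le X$ for which $f_a$ has $r$ real roots.

Let $n\ge4$. By Lemma \ref{region}, the sum equals the corresponding integral of $\om$, up to $O(X^{2n-3+\eps})$. Put $a=Xb$ and $u=1/X$. Then $\Delta(a)=X^{2n-2}\Delta_u(b)$, where $\Delta_u$ is the discriminant of the binary form with coefficients $u,b_m,\dots,b_1,(-1)^nu$. We have $\Delta_u=\Delta_0+O(u)$ and $\Delta_0=b_1^2b_m^2\operatorname{disc}h_b$. The number of real projective roots is the same at $u$ and at $0$, unless $\Delta_0\ll u$. So the integral differs from $c_{n,r}X^{2n-2}$ by
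$$
\ll X^{2n-2}\int_{[-1,1]^m}\min\big(u^{1/2},\,u|\Delta_0|^{-1/2}\big)\,db.
$$
For large $C$, the set $|\Delta_0|<u^C$ has measure $O(u)$. On its complement we use $b_m$ and the roots $z_i$ of $h_b$ as coordinates. Then $|\Delta_0|^{-1/2}db$ is a constant multiple of $|b_m\prod z_i|^{-1}db_m\,dz$, and the logarithms of $|b_m|$ and $|z_i|$ are $O(\log X)$. So the last integral is $O(u(\log X)^{n-1})$, as required.

Let $n=r=3$. Here
$$
\Delta(a)=a_1^2a_2^2-4a_1^3+4a_2^3-18a_1a_2-27.
$$
There are $O(X^{3/2})$ points with $\min(|a_1|,|a_2|)<4X^{1/2}$, and $\om\ll X^{3/2}$ on them. They contribute $O(X^{3+\eps})$. The other points form four rectangles. On these, $\Delta>0$, so all points are $\frac12$-good, and
$$
\om(a)=\tfrac14|a_1a_2|+O\big(X|a_1/a_2|+X|a_2/a_1|\big).
$$
The $O$-term contributes $O(X^{3+\eps})$. Theorem \ref{rect} and partial summation give $X^4/4+O(X^{3+\eps})$.

Finally, $\Psi_{n,r}$ is constant between consecutive integers, while the main term increases there by $\gg X^{2n-3}$. So the error term is not $o(X^{2n-3})$.
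\end{proof}

\subsection*{Ordering by entropy or length}
Let $y(\ga)=(y_1\ge\dots\ge y_n)$ be the logarithms of the absolute values of the eigenvalues of $\ga$. Define $y(a)$ in the same way from the roots of $f_a$. Put $\varpi_k=y_1+\dots+y_k$ and $\rho=\varpi_1+\dots+\varpi_m$.

\begin{theorem}\label{norms}
Assume $Z(n,r,\sigma)$ with $\lfloor n/2\rfloor(1-\sigma)\ge1$. Let $\|\cdot\|$ be a semialgebraic norm on the space $\sum y_i=0$. Let $\delta$ be the maximum of $2\rho-\min(\varpi_1,\varpi_m)$ on the part $y_1\ge\dots\ge y_n$ of its unit ball. Restricting to irreducible classes with $r$ real eigenvalues, and to $a$ with $r$ real roots, we have
$$
\sum_{\|y(\ga)\|\le t}\la_\ga=\int_{\|y(a)\|\le t}\om(a)\,da+O(e^{(\delta+\eps)t}).
$$
\end{theorem}

\begin{proof}
Cut the ball of radius $t$ into $O(t^m)$ cells of bounded diameter. If $y(a)$ lies in a given cell, then $|a_{n-k}|\ll e^{\varpi_k}$ and $\om(a)\ll e^\rho$, with $\varpi_k,\rho$ evaluated at any point of the cell. Cover this box by $O(e^\rho/T^m)$ cubes of side $T=\min_ke^{\varpi_k}$. By concavity, $T=\min(e^{\varpi_1},e^{\varpi_m})$. Lemma \ref{region} gives an error $O(e^{\eps t}e^{2\rho}/T)$ for the cell.
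\end{proof}

The entropy of the toral automorphism $\ga$ is the norm $\frac12\sum|y_i|=\max_k\varpi_k$. For it $\delta=2n-3$, the same exponent as in the Theorem. For the Riemannian length, $\delta=\|2\rho-\varpi_1\|$, while the split classes grow with exponent $\|2\rho\|$.

\subsection*{Application to class numbers}
A totally real order has $w(\CO)=2$. So Lemma \ref{class} and the Theorem give the following, for every $n\ge3$ and given (Z1):
$$
\sum_{(\CO,\la)}h(\CO)R(\CO)=c_{n,n}X^{2n-2}+O(X^{2n-3+\eps}).
$$
The sum runs over the isomorphism classes of pairs in which $\CO$ is a totally real order of degree $n$ and $\la\in\CO^\times$ is a unit of norm one which generates the field and whose minimal polynomial has height at most $X$. The case $n=3$ is the formula in the introduction.

We note that the growth rate $T_1T_2$ printed in \cite{DGS} does not agree with Lemma \ref{class}. The region used there contains about $T_1T_2$ polynomials, and $\om$ is typically of size $T_1T_2$ on it. No result of \cite{DGS} has been used above.

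\end{document}
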